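\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Hor}{\operatorname{Hor}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Gr}{\operatorname{Gr}}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\begin{document}
\title[Spaces of harmonic two-spheres]{Homotopy Groups of Spaces of Harmonic Two-Spheres in Compact Lie Groups and Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
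We study the space of harmonic maps from the two-sphere to a compact symmetric space $X$. A circle action on an affine flag variety yields a theorem of Lefschetz type, by which the low homotopy groups of this space depend only on a small part of the Kac diagram of $X$. The fundamental group, previously known when $X$ is a sphere, is determined for all other compact simple Lie groups, and for all other irreducible $X$ apart from the complex projective spaces and two spaces of low dimension. For classical $X$, the higher homotopy groups and Betti numbers are computed in a range growing linearly with the rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact, simply connected, irreducible symmetric space. The nonconstant harmonic maps $S^2\to X$ are the branched minimal two-spheres in $X$. Calabi \cite{calabi} showed that, when $X$ is a round sphere, they come from holomorphic curves tangent to a distribution on a flag manifold. Uhlenbeck \cite{uhlenbeck} and Segal \cite{segal2} found the corresponding description for unitary groups, with a loop group in place of the flag manifold, and it was extended to other targets in \cite{burstall-guest,dpw}.

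Much less is known about the topology of the space of all such maps. It is in general singular and reducible, since the tangency condition is a nonlinear differential equation. For spheres, its components were found by Verdier, Loo and Kotani \cite{verdier,loo,kotani} and its fundamental group by Furuta, Guest, Kotani and Ohnita \cite{fgko}. Connectedness for complex projective targets is studied in \cite{guest-ohnita,crawford}, and Anand \cite{anand} described the space for $U(n)$ by holomorphic bundles. The program of \cite{guest-ohnita,fgko} leaves open the problem of finding the fundamental group and the higher homotopy groups for Lie groups and for symmetric spaces of higher rank.

We write $\cH_d$ for the space of based harmonic maps of degree $d$. Here $d$ is a normalized energy, refined to a pair of integers when $X$ is Hermitian. Our main result is that $\cH_d$ agrees, through dimension $2r-2$, with a space of curves in a small finite-dimensional flag manifold, where $r$ is a distance in the Kac diagram of $X$. The range does not depend on $d$. In most cases the small flag manifold can be chosen so that the differential equation disappears.

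From this we compute $\pi_1(\cH_d)$. For a group $H\neq SU(2)$ and $d>0$, it is $\ZZ/2$ if $H=Sp(n)$ and is trivial otherwise. Together with \cite{fgko}, our results cover every $X$ except $\CC\PP^n$, the quadric $Q_3$ and $SU(3)/SO(3)$, for which we do not determine the group. We then treat the higher homotopy groups for the ten classical series. For example, when $H$ is $SU(n)$, $Sp(n)$ or $Spin(n)$, the space $\cH_d$ has the homotopy groups of $BU(d)$, $BO(d)$ or $BSp(d)$ in a range linear in $n$. The same classifying spaces describe instantons on $S^4$ in the limit of large rank \cite{bryan-sanders,cls}.

The idea of moving a curve into general position by a group action and then applying a gradient flow is due to Guest and Ohnita \cite{guest-ohnita}, and it is used in \cite{fgko} on the twistor space of a sphere. Morse theory on loop groups goes back to Bott \cite{bott} and was applied to harmonic maps in \cite{burstall-guest}. We use a circle action adapted to the Kac diagram, and a contractible group for the general position argument. This treats all homotopy groups at once and requires no smoothness of $\cH_d$.

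Here is an outline. In \S 2.1 we recall the affine flag variety of $X$, and in \S 2.2 we identify harmonic maps with horizontal curves in it. In \S 3 we describe the spaces of rational curves which serve as models. The circle action is introduced in \S 4.1 and the main theorem is proved in \S 4.2. The fundamental group is computed in \S 4.3 and the higher homotopy groups in \S 4.4.

\section{Definitions and Background}

\subsection{The marked diagram and the flag variety}

Write $X=G/K$, where $G$ is compact and simply connected and $K$ is the fixed group of an involution $\sigma$. If $X$ is a group $H$, then $G=H\times H$. Let $\mathfrak g=\fk\oplus\fp$ be the Cartan decomposition, and set
$$\fL=\bigoplus_{k\in\ZZ}\fL_k,\qquad
\fL_k=\begin{cases}\lambda^k\fk^\CC&\text{if $k$ is even,}\\ \lambda^k\fp^\CC&\text{if $k$ is odd.}\end{cases}$$
By \cite[Chapters 7 and 8]{kac}, $\fL$ is the derived algebra, modulo its center, of an affine Kac--Moody algebra. Let $I$ be the set of nodes of its diagram. The Chevalley generators $e_i,f_i$ can be chosen so that $e_i\in\fL_1$ for $i$ in a subset $S\subset I$ and $e_i\in\fL_0$ otherwise. We call the nodes in $S$ {\it marked}.

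The unmarked nodes form the Dynkin diagram of $\fk$, and the marked simple roots restrict to the lowest weights of $\fp^\CC$. Thus there are two marked nodes if $X$ is Hermitian and one otherwise. If $X=H$, then $I$ is the extended Dynkin diagram of $H$ and $S=\{0\}$.

Let $\cG$ be the group of algebraic maps $\gamma:\CC^*\to G^\CC$ with $\gamma(-\lambda)=\sigma\gamma(\lambda)$. Let $\cP$ be the subgroup of maps regular at $0$, and $\cK$ the subgroup of maps sending $S^1$ to $G$. Then
$$\cF=\cG/\cP=\cK/K$$
is the Kac--Moody flag variety determined by $S$. We denote its base point by $o$. For these identifications see \cite{pressley-segal,dpw}, \cite[Chapter XIII]{kumar} and \cite{pappas-rapoport}.

Let $\Lambda$ be the sum of the fundamental weights of the marked nodes, and $V$ the irreducible module of highest weight $\Lambda$. Let $W$ be the Weyl group, and $W^S$ the set of minimal length representatives of the cosets of the stabilizer of $\Lambda$. We use the following standard facts \cite[Chapter VII]{kumar}.
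\begin{enumerate}
\item[(F1)] There is an equivariant embedding $\cF\subset\PP(V)$ sending $o$ to the highest weight line.
\item[(F2)] For $w\in W^S$, let $C_w$ and $C^w$ be the orbits of $wo$ under the groups generated by the positive and by the negative real root subgroups. Each of these two families partitions $\cF$. We have $C_w\cong\CC^{\ell(w)}$, and the closures $F_w$ of the $C_w$ form a directed system of projective varieties.
\item[(F3)] The intersection $C^u\cap F_w$ is empty unless $u\le w$, and then has dimension $\ell(w)-\ell(u)$.
\item[(F4)] A holomorphic map from a complex manifold to $F_w$ lifts locally to a holomorphic family in $\cG$ of bounded degree in $\lambda^{\pm1}$.
\end{enumerate}
By (F1) and (F2), any point of $C_w$ or $C^w$ has a nonzero component of weight $w\Lambda$. Also $H_2(\cF;\ZZ)=\ZZ^S$, with a basis given by the lines $F_{s_a}$ for $a\in S$.

Suppose that $S\subset J\subsetneq I$. The $e_j,f_j$ with $j\in J$ generate a finite-dimensional semisimple Lie algebra $\fl_J$, with group $L_J$ and Weyl group $W_J$. We obtain a finite-dimensional flag manifold
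$$Y_J=L_J\cdot o=\bigcup_{w\in W_J\cap W^S}C_w .$$

\begin{defn}
The radius $r(J)$ is the least distance in the diagram from a node of $S$ to a node of $I\setminus J$. We call $J$ Hermitian if $\fl_J\subset\fL_{-1}\oplus\fL_0\oplus\fL_1$.
\end{defn}

So $J$ is Hermitian when each of its components contains at most one marked node, and that node has coefficient one in the highest root of the component.

\subsection{Harmonic maps and horizontal curves}

All maps from $S^2=\PP^1$ are based, meaning that they send $\infty$ to the base point. Mapping spaces carry the compact-open topology. On harmonic maps this agrees with the $C^\infty$ topology, by elliptic regularity.

\begin{defn}
A holomorphic map $f:\PP^1\to F_w\subset\cF$ is horizontal if its local lifts $F$ to $\cG$ satisfy
$$F^{-1}\partial_zF\in\bigoplus_{k\ge-1}\fL_k .$$
For $Y\subset\cF$ and $d\in\ZZ^S$, we denote by $\Hor_d(Y)$ the space of based horizontal maps of class $d$ with image in $Y$.
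\end{defn}

The condition is independent of the lift. It is preserved by $\cG$ and by the rotations $\lambda\mapsto t\lambda$, $t\in\CC^*$. A curve in $Y_J$ lifts locally to $L_J$, so $\Hor_d(Y_J)$ depends only on $d$ and the marked diagram $J$. If $J$ is Hermitian, the condition holds automatically, and
$$\Hor_d(Y_J)=\Rat_d(Y_J),$$
the space of all based holomorphic maps of class $d$.

The next result is well known \cite{uhlenbeck,segal2,dpw}. We recall the proof because we need the uniform bound.

\begin{prop}\label{prop:corr}
The space of based harmonic maps $S^2\to X$ is homeomorphic to $\coprod_d\Hor_d(\cF)$. All based horizontal curves lie in a single $F_w$.
\end{prop}

\begin{proof}
Let $F$ be a local lift to $G$ of a map $\varphi:S^2\to X$. Write $F^{-1}dF=\theta_\fk+\theta'_\fp+\theta''_\fp$, where the last two terms have types $(1,0)$ and $(0,1)$. Then $\varphi$ is harmonic if and only if
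\begin{equation}\label{eq:flat}
\theta_\lambda=\lambda^{-1}\theta'_\fp+\theta_\fk+\lambda\theta''_\fp
\end{equation}
is flat for every $\lambda\in S^1$ \cite{dpw}. Since $S^2$ is simply connected, the local solutions of $F_\lambda^{-1}dF_\lambda=\theta_\lambda$ then fit together to give a unique based map $f=F_\lambda K$, with $F_1=F$.

Choose an embedding $G\subset U(m)$. The map $\Phi=F_\lambda F_1^{-1}$ is an extended solution in the sense of \cite{uhlenbeck}, and $\Phi(\infty)=1$. By \cite{uhlenbeck,segal2}, an extended solution on $S^2$ differs by a constant loop on the left from one, say $\Psi$, which is a polynomial in $\lambda$ of degree less than $m$. Hence $\Phi=\Psi(\infty)^{-1}\Psi$ involves only the powers $\lambda^k$ with $|k|<m$. So $f$ takes values in an $F_w$ which is independent of $\varphi$. By (\ref{eq:flat}), $f$ is holomorphic and horizontal.

Conversely, let $f$ be horizontal, and let $F_\lambda$ be a smooth local lift to $\cK$. The $(0,1)$ part of $F_\lambda^{-1}dF_\lambda$ involves only powers $\lambda^k$ with $k\ge0$, and the $(1,0)$ part only those with $k\ge-1$. The two parts are conjugate on $S^1$, so the form has the shape (\ref{eq:flat}), and $\varphi=F_1K$ is harmonic.

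These constructions are mutually inverse. The first is continuous because it solves a linear equation whose coefficients depend continuously on $\varphi$. The second is evaluation at $\lambda=1$.
\end{proof}

From now on we put $\cH_d=\Hor_d(\cF)$. The standard K\"ahler form of $\cK/K$ pulls back under $f$ to a constant multiple of the energy density of $\varphi$. So the energy is a linear function of $d$, and is proportional to $d$ if $X$ is not Hermitian. The corresponding space of unbased harmonic maps is $G\times_K\cH_d$.

A map is called $k$-connected if, for all base points, it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. We often use the fact that the complement in $\CC^N$ of a closed algebraic set of codimension at least $s\ge1$ is $(2s-2)$-connected.

\section{An Algebraic Description of the Model Spaces}

\subsection{Rational curves in the classical Hermitian spaces}

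Let $G(p,q)$ be the Grassmannian of $p$-planes in $\CC^{p+q}$, and put $LG(n)=Sp(n)/U(n)$ and $OG(n)=SO(2n)/U(n)$. These are the flag manifolds of the diagram $A_{p+q-1}$ with its $p$th node marked, of $C_n$ with its long root marked, and of $D_n$ with a spin node marked.

The following proposition is essentially known; compare \cite{segal1,byrnes-duncan,kirwan,cls}. We prove it with the ranges that we need.

\begin{prop}\label{prop:rat}
Let $d\ge1$.
\begin{enumerate}
\item[(i)] The space $\Rat_d(\PP^m)$ is $(2m-2)$-connected.
\item[(ii)] There is a $(2s-1)$-connected map $\Rat_d(Y)\to B\Gamma$ in each of these cases:
$$\begin{array}{lll}
Y=G(p,q),&\Gamma=U(d),&s=\min(p,q);\\
Y=LG(n),&\Gamma=O(d),&s=n;\\
Y=OG(n),&\Gamma=Sp(d),&s=n-1\ge1.
\end{array}$$
\end{enumerate}
\end{prop}

\begin{proof}
With base point $[1:\dots:1]$, the space in (i) consists of the $(m+1)$-tuples of monic polynomials of degree $d$ without a common root. The tuples with a common root have codimension $m$.

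For (ii), use the big cell centered at the base point. A based curve in $G(p,q)$ is then a rational $q\times p$ matrix $T(z)$ vanishing at $\infty$. We use the realization theorem of linear systems theory \cite{martin-hermann,byrnes-duncan}. It says that the curves of degree $m$ are the matrices
$$T(z)=C(z-A)^{-1}B$$
in which $A$ has size $m\times m$ and $(A,B,C)$ is {\it minimal}: no eigenvector of $A$ is killed by $C$, and no eigenvector of $A^t$ is killed by $B^t$. It also says that the minimal triples form a principal $GL(m,\CC)$-bundle over $\Rat_m(G(p,q))$.

For fixed $([v],z)\in\PP^{m-1}\times\CC$, the equations $Av=zv$ and $Cv=0$ impose $m+q$ independent conditions. So the first requirement for minimality fails in codimension at least $q$. Likewise the second fails in codimension at least $p$. The total space of the bundle is therefore $(2s-2)$-connected, and its classifying map is $(2s-1)$-connected.

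Curves of degree $d$ in $LG(n)$ and $OG(n)$ are the square matrices with $T^t=\epsilon T$. Here $(\epsilon,m)=(1,d)$ in the first case and $(\epsilon,m)=(-1,2d)$ in the second. Such a $T$ is also realized by $(A^t,\epsilon C^t,B^t)$, so there is a unique invertible $g$ with
$$gA=A^tg,\qquad gB=\epsilon C^t,\qquad C=B^tg .$$
The matrix $\epsilon g^t$ satisfies the same equations, so $g^t=\epsilon g$.

Fix one invertible $g$ with this symmetry. The minimal triples giving this $g$ form a principal bundle over $\Rat_d(Y)$ with group $O(d,\CC)$ or $Sp(2d,\CC)$. They are parametrized by the pairs $(gA,C)$ with $(gA)^t=\epsilon gA$ such that $C$ kills no eigenvector of $A$; the second requirement for minimality is now equivalent to the first. For fixed $([v],z)$, the equation $gAv=zgv$ imposes $m$ conditions if $\epsilon=1$ and $m-1$ conditions if $\epsilon=-1$. Thus minimality fails in codimension at least $n$ or $n-1$, and we conclude as before.
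\end{proof}

For $\PP^1$ we need a result of Segal \cite{segal1}. If $d\ge1$, then $\pi_1\Rat_d(\PP^1)\cong\ZZ$ by the winding number of the resultant, and the natural map
\begin{equation}\label{eq:segal}
\pi_1\Rat_d(\PP^1)\longrightarrow\pi_1(\Omega^2_d\PP^1)=\pi_3(\PP^1)
\end{equation}
is an isomorphism. A generator is obtained from a function with simple poles by turning one residue once around the origin.

\subsection{Example: curves of degree one}

When $d=1$, the matrix $A$ is a scalar and $B$ and $C$ are nonzero vectors. Hence
$$\Rat_1(G(p,q))\simeq(S^{2p-1}\times S^{2q-1})/S^1 .$$
The subspace $\Rat_1(\PP^p)=\Rat_1(G(p,1))$ is the sphere $S^{2p-1}$. For $p\ge2$ it represents a nonzero element of $\pi_{2p-1}\Rat_1(G(p,q))$. This class will show that our main theorem is sharp.

\section{A Topological Description of $\cH_d$}

\subsection{The circle action and its minimum}

Fix $J$ with $S\subset J\subsetneq I$, and write $r=r(J)$. Define the {\it depth} of a weight $\Lambda-\sum n_i\alpha_i$ of $V$ to be $\sum_{i\notin J}n_i$. Let $V=\bigoplus_{k\ge0}V_k$ be the grading by depth, and write $x=\sum x_k$ accordingly. For $t\in\CC^*$ put
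\begin{equation}\label{eq:flow}
\rho_t[x]=\Big[\sum_k t^kx_k\Big].
\end{equation}

This transformation is induced by the automorphism of $\fL$ which multiplies $f_i$ by $t$ and $e_i$ by $t^{-1}$ for $i\notin J$, and fixes the other generators. Any automorphism scaling the Chevalley generators is a rotation of $\lambda$ followed by conjugation by an element of the maximal torus of $K^\CC$. Hence $\rho_t$ preserves $\cF$, each $F_w$, the point $o$, and the horizontality of curves.

As in \cite{frankel}, the circle $|t|=1$ has a moment map, namely
$$\mu[x]=\sum k|x_k|^2\Big/\sum|x_k|^2,$$
whose downward gradient flow is $\rho_t$ with $t\to0$. The points which flow to the minimum form the open set
$$U=\{[x]\in\cF\mid x_0\ne0\}.$$
Let $Z=\cF\setminus U$.

\begin{lem}\label{lem:morse}
\begin{enumerate}
\item[(i)] The minimum set $\cF\cap\PP(V_0)$ is $Y_J$.
\item[(ii)] For every $v\in W^S$, the set $Z\cap C_v$ has codimension at least $r+1$ in $C_v$.
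\end{enumerate}
\end{lem}

\begin{proof}
Since $L_J$ preserves $V_0$, we have $Y_J\subset\PP(V_0)$. Suppose conversely that $C_w$ meets $\PP(V_0)$. Then $w\Lambda$ has depth zero. Choose $v\in W_J$ so that $vw\Lambda$ is dominant with respect to $J$. This weight is $\Lambda$ minus a nonnegative combination of the $\alpha_j$, $j\in J$, so it is dominant with respect to the remaining nodes as well. It therefore equals $\Lambda$. Thus $w$ is the minimal representative of the coset of $v^{-1}$, and lies in $W_J$. This proves (i).

If $u\in W_J\cap W^S$, then $u\Lambda$ has depth zero, so $C^u\subset U$. By (F3), part (ii) will follow if $\ell(u)\ge r+1$ for all $u\in W^S\setminus W_J$.

Take a reduced word $u=s_{i_\ell}\cdots s_{i_1}$ and put $u_k=s_{i_k}\cdots s_{i_1}$. The $u_k$ are distinct elements of $W^S$, so $u_k\Lambda\ne u_{k-1}\Lambda$. In other words,
$$\langle u_{k-1}\Lambda,\alpha_{i_k}^\vee\rangle\ne0 .$$
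Now $u_{k-1}\Lambda$ differs from $\Lambda$ by a combination of $\alpha_{i_1},\dots,\alpha_{i_{k-1}}$. So $i_k$ is marked, or is equal or adjacent to an earlier node of the word. By induction, $i_k$ is at distance at most $k-1$ from $S$. Some $i_k$ lies outside $J$, and hence $\ell\ge r+1$.
\end{proof}

\subsection{The Lefschetz theorem}

\begin{thm}\label{thm:main}
Let $S\subset J\subsetneq I$ and $r=r(J)$. For every $d$:
\begin{itemize}
\item[(a)] The space $\Hor_d(Y_J)$ is a deformation retract of $\Hor_d(U)$.
\item[(b)] The inclusion $\Hor_d(Y_J)\subset\cH_d$ is $(2r-1)$-connected.
\item[(c)] If $J$ is Hermitian, the inclusion $\Rat_d(Y_J)\subset\cH_d$ is $(2r-1)$-connected.
\end{itemize}
\end{thm}

\noindent{\it Remark.} The number $2r-1$ cannot be increased in general. Take $X=SU(2p)$ with $p\ge2$, $d=1$ and $J=I\setminus\{p\}$, so that $Y_J=G(p,p)$ and $r=p$. The nodes $0,\dots,p-1$ give a $\PP^p\subset Y_J$, and so a nonzero class in $\pi_{2p-1}\Rat_1(Y_J)$ by \S 3.2. This $\PP^p$ also lies in the $\PP^{p+1}$ given by the nodes $0,\dots,p$. The class therefore dies in $\cH_1$, by Proposition \ref{prop:rat}(i).

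\begin{proof}
Choose $w$ as in Proposition \ref{prop:corr}. Formula (\ref{eq:flow}) defines a morphism
$$\CC\times(U\cap F_w)\longrightarrow U\cap F_w .$$
It fixes the points of $Y_J$, and $\rho_0$ has image in $Y_J$ by Lemma \ref{lem:morse}(i).

Let $f\in\Hor_d(U)$. The curves $\rho_tf$, $t\in\CC$, are based and have class $d$. By (F4), the family lifts locally to a holomorphic map $F(t,z)$. The coefficients of $\lambda^k$ with $k\le-2$ in $F^{-1}\partial_zF$ vanish for $t\ne0$, and hence also for $t=0$. So $(t,f)\mapsto\rho_tf$, for $0\le t\le1$, is the deformation required in (a).

Since (c) is a special case of (b), it remains to show that $\Hor_d(U)\subset\cH_d$ is $(2r-1)$-connected. The positive real root subgroups preserve $F_w$ and its finite-dimensional span in $V$. Let $N$ be the group they generate there. It is a connected unipotent algebraic group, and so is isomorphic as a variety to an affine space. Its orbits on $F_w$ are the cells $C_v$. It fixes $o$ and its elements come from $\cG$, so it acts continuously on $\cH_d$.

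Consider
$$E=\{(f,g)\in\cH_d\times N\mid gf(\PP^1)\subset U\},$$
which is open in $\cH_d\times N$ because $\PP^1$ is compact. The map $(f,g)\mapsto(gf,g)$ is a homeomorphism from $E$ to $\Hor_d(U)\times N$. Since $N$ is contractible, the map $f\mapsto(f,1)$ is a homotopy equivalence $\Hor_d(U)\to E$. Its composite with the projection $p:E\to\cH_d$ is the inclusion. So it suffices to show that $p$ is $(2r-1)$-connected.

Being the restriction of a product projection to an open set, $p$ is a Serre microfibration. A Serre microfibration with $k$-connected fibers is $(k+1)$-connected \cite[Proposition 2.6]{grw}. The following lemma therefore completes the proof.
\end{proof}

\begin{lem}
For every $f\in\cH_d$, the fiber $p^{-1}(f)$ is $(2r-2)$-connected.
\end{lem}

\begin{proof}
Form the closed algebraic set
$$D=\{(z,g)\in\PP^1\times N\mid gf(z)\in Z\}.$$
Fix $z$, and let $C_v$ be the cell containing $f(z)$. The orbit map $N\to C_v$ is surjective, with fibers of constant dimension. By Lemma \ref{lem:morse}(ii), the fiber of $D$ over $z$ has dimension at most $\dim N-r-1$. Hence $\dim D\le\dim N-r$. The image of $D$ in the affine space $N$ is thus a closed algebraic set of codimension at least $r$, and $p^{-1}(f)$ is its complement.
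\end{proof}

\begin{cor}\label{cor:local}
Suppose that some node lies at distance $r\ge1$ from $S$. Then the homotopy and homology groups of $\cH_d$ in degrees at most $2r-2$ depend only on $d$ and on the marked subdiagram of nodes at distance less than $r$ from $S$.
\end{cor}

In particular, if $X$ is $S^n$, $\CC\PP^n$, $\mathbb H\PP^n$ or the complex quadric $Q_n$, then $\pi_k(\cH_d)$ is independent of $n$ for $n$ beyond a bound depending only on $k$.

\subsection{The fundamental group}

\begin{thm}\label{thm:pi1}
Suppose that $X$ is not a sphere, a complex projective space, $Q_3$ or $SU(3)/SO(3)$. Let $d\ne0$ have nonnegative entries. Then $\cH_d$ is nonempty and connected, and its fundamental group is as follows.
\begin{itemize}
\item[(a)] If $X=Sp(n)$ with $n\ge2$, or $X=SU(n)/SO(n)$ with $n\ge4$, then $\pi_1(\cH_d)=\ZZ/2$.
\item[(b)] If $X=Sp(n)/U(n)$ with $n\ge3$, then $\pi_1(\cH_d)=(\ZZ/2)^k$, where $k$ is the number of nonzero entries of $d$.
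\item[(c)] If $X=Q_n$ with $n\ge4$, then $\pi_1(\cH_d)=\ZZ$ when $\min(d_1,d_2)=1$, and it is trivial otherwise.
\item[(d)] In all other cases, $\cH_d$ is simply connected.
\end{itemize}
\end{thm}

\noindent{\it Remark.} The spaces are listed up to isomorphism. For instance, $Spin(5)$ and the Grassmannian of oriented $3$-planes in $\mathbb R^6$ belong to (a), while $\Gr_2(\CC^4)$ and $SO(8)/U(4)$ belong to (c). In case (d), the space $G\times_K\cH_d$ of unbased maps is simply connected too.

\begin{proof}
Two marked nodes are adjacent only when $X=\CC\PP^n$. So $J=S$ is Hermitian, with $Y_S=(\PP^1)^S$ and $r=1$. By Theorem \ref{thm:main}, the inclusion
$$\prod_{a\in S}\Rat_{d_a}(\PP^1)\subset\cH_d$$
is $1$-connected. Therefore $\cH_d$ is nonempty and connected. Its fundamental group is abelian, with one generator $\gamma_a$ for each $a$ such that $d_a>0$.

We next inspect the marked diagrams \cite[Chapter X, \S 5]{helgason}. In case (d), each marked node $a$ is joined by a simple edge to an unmarked node $j$ which is adjacent to no other marked node. Then $J=S\cup\{j\}$ is proper and Hermitian, and $Y_J$ is obtained from $Y_S$ by enlarging the factor of $a$ to $\PP^2$. By Proposition \ref{prop:rat}(i), we get $\gamma_a=0$. This proves (d).

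In cases (a) and (b), every neighbor $j$ of a marked node $a$ satisfies $\langle\alpha_a,\alpha_j^\vee\rangle=-2$. Moreover, $\{a,j\}$ has type $C_2$, and $j$ is adjacent to no other marked node. The same choice of $J$ now enlarges the factor of $a$ to $LG(2)$. By Proposition \ref{prop:rat}(ii), $\pi_1\Rat_{d_a}(LG(2))=\ZZ/2$, so $2\gamma_a=0$.

To see that there are no further relations, we use the homomorphism
$$\pi_1(\cH_d)\longrightarrow\pi_1(\Omega^2_d\cF)=\pi_3(\cF).$$
By (\ref{eq:segal}), it sends $\gamma_a$, up to sign, to the Hopf class $\eta_a$ of the line $F_{s_a}$. Let $x_a\in H^2(\cF;\ZZ)$ be the basis dual to these lines. Chevalley's formula \cite[Chapter XI]{kumar} gives
$$x_a^2=-\sum_{j\ne a}\langle\alpha_a,\alpha_j^\vee\rangle\,[F_{s_js_a}]^*\equiv0\pmod 2,$$
where the star denotes the dual Schubert basis and only the neighbors $j$ of $a$ contribute. Suppose that $\eta=\sum n_a\eta_a$ vanishes in $\pi_3(\cF)$. Then the inclusion of $\bigvee F_{s_a}$ in $\cF$ extends over the mapping cone of $\eta$. On the $4$-cell of the cone, $x_a^2$ takes the value $\pm n_a$. Hence every $n_a$ is even, which proves (a) and (b).

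In case (c), the two marked nodes have a common neighbor $j$, and $J=S\cup\{j\}$ is the diagram $A_3$ with both ends marked. For $n\ge5$ we have $r(J)=2$, so
$$\pi_1\Hor_d(Y_J)\longrightarrow\pi_1(\cH_d)$$
is an isomorphism. For $n=4$ it is surjective. It is then also injective, since the totally geodesic inclusion $Q_4\subset Q_5$ identifies the two copies of $\fl_J$, and hence of $Y_J$. So (c) follows from the next lemma.
\end{proof}

\begin{lem}
Let $J$ be the diagram $A_3$ with both ends marked. Then $\pi_1\Hor_d(Y_J)$ is $\ZZ$ if $\min(d_1,d_2)=1$ and is trivial otherwise.
\end{lem}

\begin{proof}
A horizontal curve is a pair consisting of a curve $f$ of degree $d_1$ in $\PP^3$ and a curve $g$ of degree $d_2$ in the dual space, with
$$g\cdot f=0,\qquad g\cdot f'=0 .$$
These imply $g'\cdot f=0$, so the roles of $f$ and $g$ are symmetric. The proof of Theorem \ref{thm:main} applies unchanged to $Y_S\subset Y_J$ in place of $Y_J\subset\cF$. So the space is connected, and its fundamental group is generated by $\gamma_1$ and $\gamma_2$.

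If $d_2=0$, then $f$ is an arbitrary curve in a fixed plane, and Proposition \ref{prop:rat}(i) applies.

Suppose that $d_2=1\le d_1$. Then $g$ parametrizes a pencil of planes, and the equations say that $f$ lies in the axis of the pencil. The axis is a line in the base plane through the base point. So the space is an $SL(2,\CC)$-homogeneous bundle over $\PP^1$, with fiber $\Rat_{d_1}(\PP^1)\times\Rat_1(\PP^1)$. The torus of $SL(2,\CC)$ multiplies each of the two rational functions by a character of weight $\pm1$. The boundary map therefore sends the generator of $\pi_2(\PP^1)$ to $\pm d_1\gamma_1\pm\gamma_2$, and the quotient is $\ZZ$.

Suppose finally that $d_1,d_2\ge2$. By symmetry it is enough to show that $\gamma_1=0$. Consider
$$x(z)=\sum_{i=1}^{d_1}\frac{p_i}{z-a_i},\qquad y(z)=\sum_{j=1}^{d_2}\frac{q_j}{z-b_j},$$
with distinct poles and with $p_i,q_j\in\CC^2\setminus0$. The form $y\cdot dx$ has no residues exactly when all row and column sums of the matrix
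$$M_{ij}=\frac{p_i\cdot q_j}{(a_i-b_j)^2}$$
vanish. In that case, put
$$f=\Big[1:x:-\int_\infty^z y\cdot dx\Big],\qquad g=\Big[-\int_\infty^z x\cdot dy:y:1\Big].$$
The first integral has at most simple poles, at the $a_i$, and the second has at most simple poles, at the $b_j$. So $(f,g)$ is a based horizontal curve of class $d$.

Fix distinct real numbers $a_2,\dots,a_{d_1},b_1,\dots,b_{d_2}$. Choose them generically, so that the derivative of $h(z)=\sum_j(z-b_j)^{-1}$ has a simple zero $a_0$. This uses $d_2\ge2$. The point $a_0$ is not real, so it is none of the chosen poles. Take
$$p_1=(u,v),\qquad p_2=(1,0),\qquad p_i=(1,\xi_i)\ \ (i\ge3),\qquad q_j=(-\zeta_j,1).$$

Set to zero all the column sums, and the row sums with $i\ge3$. This is a square linear system for the $\xi_i$ and $\zeta_j$, whose inhomogeneous term is a multiple of $v$. At $u=0$ its matrix is, up to the signs of the equations, the Laplacian of the complete bipartite graph on the vertices $i\ge2$ and $j$, with positive weights $(a_i-b_j)^{-2}$, after deleting the row and column of the vertex $i=2$. This matrix is invertible. So for $(u,v,a_1)$ near $(0,0,a_0)$ there is a unique solution, which is holomorphic and divisible by $v$.

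With this solution substituted, the first row sum takes the form
$$v\big(-h'(a_1)+u\,k(u,a_1)\big)$$
for a holomorphic function $k$. By the implicit function theorem, the second factor vanishes along a holomorphic curve $a_1=a_1(u)$ with $a_1(0)=a_0$. The second row sum then vanishes too, since the total of the row sums equals that of the column sums.

We have constructed a continuous family in $\Hor_d(Y_J)$ over a punctured ball of points $(u,v)\in\CC^2$. On the circle $v=0$, $|u|=\varepsilon$, all the $\xi_i$ and $\zeta_j$ vanish. There the curves lie in $Y_S$, and one residue of $x$ turns once while its pole stays near $a_0$. This loop represents $\gamma_1$. Since the punctured ball is simply connected, $\gamma_1=0$.
\end{proof}

\subsection{The higher homotopy groups and the Betti numbers}

For the classical spaces we can choose a Hermitian $J$ of large radius. We write $m'=\lfloor m/2\rfloor$.

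\begin{thm}\label{thm:stable}
\begin{itemize}
\item[(a)] For $X$, $r$ and $\Gamma_d$ as in the table below, and for all $k\le2r-2$,
$$\pi_k(\cH_d)\cong\pi_k(B\Gamma_d)\qquad\text{and}\qquad H_k(\cH_d;\ZZ)\cong H_k(B\Gamma_d;\ZZ).$$
\item[(b)] For $X=G_2,F_4,E_6,E_7,E_8$, the space $\cH_d$ is $k$-connected with $k=2,4,5,7,11$ respectively.
\end{itemize}
\end{thm}

{\small
$$\begin{array}{l|l|l|l|l}
X& &Y_J&r&\Gamma_d\\ \hline
SU(n)&n\ge2&G(n',n-n')&n'&U(d)\\
Sp(n)&n\ge2&LG(n)&n&O(d)\\
Spin(n)&n\ge7&OG(n')&(n-3)'&Sp(d)\\
SU(n)/SO(n)&n\ge3&LG(n')&(n-1)'&O(d)\\
SU(2n)/Sp(n)&n\ge3&OG(n)&n-1&Sp(d)\\
\Gr_p^+(\mathbb R^{p+q})&3\le p\le q&G(p',q')&(p-1)'&U(d)\\
\Gr_p(\mathbb H^{p+q})&1\le p\le q&G(p,q)&p&U(d)\\
\Gr_p(\CC^{p+q})&2\le p\le q&G(p',q')\times G(p-p',q-q')&p'&U(d_1)\times U(d_2)\\
Sp(n)/U(n)&n\ge2&LG(n')\times LG(n-n')&n'&O(d_1)\times O(d_2)\\
SO(2n)/U(n)&n\ge4&OG(n')\times OG(n-n')&n'-1&Sp(d_1)\times Sp(d_2)
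\end{array}$$}

\begin{proof}
A marked node is joined to those simple roots of $\fk$ which are not orthogonal to the corresponding lowest weight of $\fp^\CC$. In the first three rows, $\fp^\CC$ is the adjoint representation. In the next two, it is the traceless symmetric and the traceless exterior square of the standard representation. For the three Grassmannians it is the tensor product of the two standard representations. In the last two rows it is the symmetric and the exterior square. In the three Hermitian rows one also adds the dual representation.

Form $J$ by deleting the last node, in Bourbaki's numbering, from each factor $\mathfrak{so}(m)$ or $\mathfrak{sp}(m)$ of $\fk$, and the node $m'$ from each factor $\mathfrak{su}(m)$. For the complex Grassmannian, number both factors starting from the same marked node.

Each component of $J$ which meets $S$ then has exactly one marked node. It has type $A$, or type $C$ with the long root marked, or type $D$ with a spin node marked. So $J$ is Hermitian, with $Y_J$ and $r=r(J)$ as listed. Every factor of $Y_J$ has $s\ge r$ in Proposition \ref{prop:rat}(ii). Together with Theorem \ref{thm:main}, this shows that both maps in
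$$\cH_d\longleftarrow\Rat_d(Y_J)\longrightarrow B\Gamma_d$$
are $(2r-1)$-connected. Part (a) follows.

For (b), delete from the extended Dynkin diagram the node $\alpha_1$, $\alpha_3$, $\alpha_3$, $\alpha_2$ or $\alpha_2$ respectively. The component of the marked node is then a chain of type $A_m$ with that node at one end. So $Y_J=\PP^m$, with
$$(m,r)=(2,2),\ (3,3),\ (5,3),\ (7,4),\ (8,6).$$
By Theorem \ref{thm:main} and Proposition \ref{prop:rat}(i), the space $\cH_d$ is $k$-connected for $k=\min(2m-2,2r-1)$.
\end{proof}

Set $\kappa=1$, $2$ or $4$ according as $\Gamma_d$ is orthogonal, unitary or symplectic. Use coefficients in $\ZZ/2$ in the first case, and in any field in the other two. Part (a) then gives the Poincar\'e series of $\cH_d$ in the stated range:
$$P_t(\cH_d)\equiv\prod_{a\in S}\ \prod_{i=1}^{d_a}\frac1{1-t^{\kappa i}}\pmod{t^{2r-1}}.$$

When $X$ is a classical group $H$, Bott periodicity \cite{bott} turns part (a) into
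$$\pi_k(\cH_d)\cong\pi_{k+3}(H)\qquad\text{for }1\le k\le\min\big(2r-2,\ \kappa(d+1)-2\big).$$
In this range, harmonic two-spheres in $H$ have the homotopy groups of $\Omega^3H$, the space which Atiyah and Jones \cite{atiyah-jones} compared with the moduli space of instantons.

For $X=\CC\PP^n$ the two marked nodes are adjacent, so no $J$ is Hermitian. Corollary \ref{cor:local} shows that $\pi_1(\cH_d)$ is independent of $n$ for $n\ge4$, but its computation remains open.

\end{document}
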